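\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Weighted Double Recurrence via a Monotone Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fornal and Krause proved that, for bounded functions $f,g$ on a
measure-preserving system, the averages
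\[
\frac1N\sum_{n\le N} w(n)\,T^{an}f\cdot T^{bn}g,\qquad a,b\in\Z,
\]
converge almost surely whenever the weight $w$ is admissible; the von
Mangoldt function is an example. We give a short, self-contained proof.
Its main step is an oscillation inequality for periodic weights, with a
gain in the $U^3$ norm of the weight, which follows from differentiating
one cubic energy in the scale. Bourgain's double recurrence theorem is
reproved along the way.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns weighted versions of the following theorem of Bourgain
\cite{B3}. A \emph{measure-preserving system} $(X,\mu,T)$ will always be a
probability space with an invertible, bimeasurable, measure-preserving map,
and $Tf:=f\circ T$.

\begin{theorem}[Bourgain]\label{t:B}
Let $(X,\mu,T)$ be a measure-preserving system, $a,b\in\Z$, and
$f,g\in L^\infty(X)$. Then $\frac1N\sum_{n\le N}T^{an}f\cdot T^{bn}g$
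converges $\mu$-almost surely.
\end{theorem}

Frantzikinakis \cite[Problem 12]{Fr} asked whether convergence survives when
$n$ is restricted to the primes. Fornal and Krause \cite{FK} showed that it
does, by treating the averages
\[
B_{w,N}:=B_{w,N}(f,g):=\frac1N\sum_{n=1}^N w(n)\,T^{an}f\cdot T^{bn}g
\]
for a class of weights that contains the von Mangoldt function. In their
definition, which we now recall, $e(t):=e^{2\pi i t}$, and $\den(\theta)$ is
the denominator of $\theta\in\Q/\Z$ in lowest terms; Gowers norms are
reviewed in \S\ref{ss:gowers}.

\begin{definition}\label{d:adm}
A weight $w:\Z\to\C$ is \emph{admissible} if it has the following two
properties.
\begin{itemize}
\item \textbf{Upper normalization:} $\limsup \frac1{|I|}\sum_{n\in I}|w(n)|
<\infty$, where $|I|\to\infty$ through intervals with $0\in 10I$.
\item \textbf{Heath-Brown-type approximation:} there are $s\ge3$, $\nu>4$,
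coefficients $S:\Q/\Z\to\C$ with $|S(\theta)|\le C\den(\theta)^{o(1)-1}$,
and truncation parameters $M(N)\le N^{o(1)}$ such that, with
\[
w_{\le M}(n):=\sum_{\den(\theta)\le M}S(\theta)e(n\theta),
\]
one has $\|w-w_{\le M(N)}\|_{U^s([N])}\le C(\log N)^{-\nu/2^s}$ for all
large $N$.
\end{itemize}
\end{definition}

Our goal is a short proof of the main theorem of \cite{FK}.

\begin{theorem}[Fornal--Krause]\label{t:main}
Let $w$ be admissible. For every measure-preserving system $(X,\mu,T)$, all
$a,b\in\Z$, and all $f,g\in L^\infty(X)$, the averages $B_{w,N}(f,g)$
converge $\mu$-almost surely.
\end{theorem}

The analytic content of the proof lies in one inequality for periodic
weights. Its constant does not depend on the period.

\begin{proposition}\label{p:key}
Let $a,b$ be distinct, nonzero, and coprime, let $|f|,|g|\le1$, and let
$v:\Z\to\C$ have period $L$. For all integers $J,R\ge1$,
\[
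\Big\|\sup_{RL\le N_0\le\dots\le N_J}\ \sum_{j=1}^J
|B_{v,N_j}-B_{v,N_{j-1}}|\Big\|_{L^1(X)}
\lesssim_{a,b} R^6J^{1/2}\|v\|_{U^3}+\frac JR\,\EE|v|.
\]
Here $\|v\|_{U^3}$ and $\EE|v|$ are the normalized $U^3$ and $L^1$ norms on
$\Z/L$.
\end{proposition}

Some remarks are in order.
\begin{enumerate}
\item No ergodic theorem or maximal inequality is assumed, and no result of
\cite{FK} is used. In particular, Theorem \ref{t:B} is a consequence of the
argument; see Corollary \ref{c:per}.
\item The admissibility of specific weights is a separate, number-theoretic
question, which we do not revisit. For the von Mangoldt function and other
examples see \cite[\S3]{FK}.
\item Definition \ref{d:adm} gives no control of $|w|$ on short intervals,
and does not require $M(N)$ to be monotone or to tend to infinity. We prove
the theorem in this generality; see \S\ref{ss:red}.
\end{enumerate}

\subsection{History}
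Pointwise convergence along the primes for a single function is due to
Bourgain \cite{Bp} and Wierdl \cite{Wi}. Bourgain's proof of Theorem
\ref{t:B} has been revisited by Demeter \cite{De} and Krause \cite{Kr}.
Time-frequency analysis yields quantitative forms of it: the maximal theorem
of Lacey \cite{La}, and the variational estimates of Do--Oberlin--Palsson
\cite{DOP} and Becker--Durcik \cite{BD}. These are stronger than the case
$v\equiv1$ of Proposition \ref{p:key}, but do not address the gain in
$\|v\|_{U^3}$.

The only earlier proof of Theorem \ref{t:main} that we know is the original
one. It extends Bourgain's method: after a reduction to the complement of
the Kronecker factor, the local spectra of $g$ are sorted into level sets,
trees, and branches, and each branch is handled by multi-frequency variation
estimates, metric entropy, and counting in sumsets. None of these steps
appears below. Related recent work treats the Wiener--Wintner theorem
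\cite{F+} and the bilinear Hilbert transform \cite{FKLMS} along the primes.

Our method comes from another source. OpenAI \cite{OAI} recently proved
variational estimates for the triangular Hilbert transform by running a
matrix energy $\operatorname{tr}(P^{3/2})$ along a Gaussian heat flow,
building on telescoping arguments of Kova\v c \cite{Ko} and Durcik
\cite{Du}. We take two ideas from \cite{OAI}. The first is to place several
inputs in one cubic energy, whose dissipation controls the trilinear form.
The second is to let the dual function vary with the scale, pay for its
changes pointwise, and rescale it to obtain the factor $J^{1/2}$. Our energy
is a scalar function on the time-frequency plane, so no matrix inequalities
are needed, and it is built to accommodate a periodic weight. No estimate of
\cite{OAI} is used.

\subsection{Proof Overview}
Let $v$ have period $L$. Sorting an orbit into residue classes modulo $L$
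turns each function into a $\C^L$-valued one, and turns $v$ into a trilinear
form on $\C^L$ whose norm is controlled by $\|v\|_{U^3}$.

We take Gaussian windowed Fourier transforms, at scale $t$, of $f$, $g$, and
a dual function. Let $\rho$ be a local average of the sum of their squared
lengths. For a fixed dual function, the integral of $\rho^{3/2}$ decreases in
$t$. Its rate of decrease measures how far the three transforms are, locally,
from oscillating at one common frequency. The third $t$-derivative of a
smoothed average vanishes to second order at such configurations, so it is
bounded by the rate of decrease. Integration in $t$ gives Proposition
\ref{p:key}.

A block of the model $w_{\le M}$ with denominators of size $Q$ has period
$Q!$, and we show that its $U^5$ norm is at most $Q^{o(1)-1/7}$. Proposition
\ref{p:key} handles the scales beyond the period. There are only $Q^{1+o(1)}$
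lacunary scales before that, and a union bound in $L^8$ costs $Q^{1/8+o(1)}$.
Since $1/8<1/7$, the blocks can be summed.

\subsection{Structure}
In \S\ref{s:prelim} we fix notation and prove two single-scale inequalities.
In \S\ref{s:arith} we estimate the $U^5$ norm of the model. Proposition
\ref{p:key} is proved in \S\ref{s:energy}, and Theorem \ref{t:main} in
\S\ref{s:conclusion}.

\subsection{Acknowledgments}
Besides the debt to \cite{OAI}, several ideas below are not ours. The outer
scheme of \S\ref{s:conclusion}, in which the Gowers-uniform error is
discarded and the model is split by denominator, is that of \cite{FK,F+}.
Lemma \ref{l:gvn} is a known type of estimate; compare \cite[\S5]{FK} and
\cite{BPK}. Lemma \ref{l:U5} is a singular series computation, which takes
the place of the $U^3$ bounds in \cite[\S2]{F+} and \cite[\S3]{FK}. Treating
residue classes as vector coordinates at scales beyond the period is in the
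spirit of \cite{MSW,KMT}, and vector-valued bilinear Hilbert transforms were
bounded by time-frequency methods in \cite{AU,DLMV}. The integration by parts
in Lemma \ref{l:diss} is related to Carlen's identities for the coherent
state transform \cite{Ca}.

\section{Preliminaries}\label{s:prelim}

\subsection{General Notation}
We write $[N]:=\{1,\dots,N\}$ and use $\EE$ for averages. Vectors in
$\C^{\Z/L}$ carry the unnormalized Euclidean norm $|\cdot|$, and the inner
product $\langle\cdot,\cdot\rangle$ is linear in its first entry. The
notation $A\lesssim B$, or $A=O(B)$, means $|A|\le CB$, and $A\approx B$
means $A\lesssim B\lesssim A$. Constants may depend on $a,b$ and the order of
a Gowers norm, and in \S\ref{s:conclusion} on the data in Definition
\ref{d:adm}. Other dependences are shown by subscripts.

\subsection{Normalizations}
We assume that $|f|,|g|\le1$ everywhere. If $ab(a-b)=0$, then $B_{w,N}(f,g)$
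is a fixed bounded function times an average
$\frac1N\sum_{n\le N} w(n)T^{cn}F\cdot T^{2cn}1$ with $c\ne0$ and $F$
bounded. So we may assume that $a,b$ are distinct and nonzero. Replacing $T$
by a power, we may also assume that they are coprime. Set
\[
(a_0,a_1,a_2):=(0,a,b),\qquad(\beta_0,\beta_1,\beta_2):=(a-b,\,b,\,-a).
\]
Then each $\beta_k$ is a nonzero integer, and
\begin{equation}\label{e:beta}
\sum_k\beta_k=\sum_k\beta_ka_k=0.
\end{equation}
By coprimality, the integer solutions of $\sum_k\beta_kn_k=0$ are exactly the
triples $n_k=m+a_kn$ with $m,n\in\Z$.

\subsection{Gowers Norms}\label{ss:gowers}
Let $\Delta_hu(n):=u(n)\overline{u(n+h)}$. For finitely supported $u$, put
\[
\|u\|_{U^s(\Z)}^{2^s}:=\sum_{n,h_1,\dots,h_s\in\Z}
\Delta_{h_1}\cdots\Delta_{h_s}u(n).
\]
For arbitrary $u$, put $\|u\|_{U^s([N])}:=
\|u\mathbf 1_{[N]}\|_{U^s(\Z)}/\|\mathbf 1_{[N]}\|_{U^s(\Z)}$, and note that
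$\|\mathbf 1_{[N]}\|_{U^s(\Z)}^{2^s}\approx N^{s+1}$. For $v$ of period $L$,
define $\|v\|_{U^s}$ by the displayed formula with the sum replaced by the
average over $(\Z/L)^{s+1}$; this does not depend on the choice of period.
For $s\ge2$, all these norms are unchanged on multiplication by a character.
We also use the standard inequality $\|v\|_{U^3}\le\|v\|_{U^5}$; see
\cite[\S11.1]{TV}.

For $v$ of period $L$ and $u_0,u_1,u_2\in\C^{\Z/L}$, define
\[
\Theta_v(u_0,u_1,u_2):=\sum_{r,l\in\Z/L}v(l)\,u_0(r)\,u_1(r+al)\,u_2(r+bl).
\]

\begin{lemma}\label{l:theta}
One has $|\Theta_v(u_0,u_1,u_2)|\lesssim
L^{1/2}\|v\|_{U^3}\,|u_0|\,|u_1|\,|u_2|$.
\end{lemma}

\begin{proof}
Let $F(r):=\sum_l v(l)u_1(r+al)u_2(r+bl)$. It suffices to prove that
\begin{equation}\label{e:F}
\sum_r|F(r)|^2\lesssim L\|v\|_{U^3}^2|u_1|^2|u_2|^2.
\end{equation}
Put $\mathcal Au(h,j):=\sum_{n\in\Z/L}\Delta_hu(n)e(-nj/L)$. Expanding the
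square and using Fourier inversion,
\begin{align*}
\sum_r|F(r)|^2
&=\sum_{h,r,l}\Delta_hv(l)\,\Delta_{ah}u_1(r+al)\,\Delta_{bh}u_2(r+bl)\\
&=\frac1L\sum_{h,j}\mathcal Av(h,(b-a)j)\,\mathcal Au_1(ah,j)\,
\mathcal Au_2(bh,-j).
\end{align*}
Give each point $(h,j)$ mass $1/L$. Plancherel's theorem gives
$\|\mathcal Au\|_2=|u|^2$ and $\|\mathcal Av\|_4=L\|v\|_{U^3}^2$.
Cauchy--Schwarz gives $\|\mathcal Au\|_\infty\le|u|^2$, and hence
$\|\mathcal Au\|_4\le|u|^2$. Multiplication by $a$, $b$, or $b-a$ is
$O(1)$-to-one on $\Z/L$, so \eqref{e:F} follows from H\"older's inequality
with exponents $(4,4,2)$.
\end{proof}

\begin{lemma}\label{l:gvn}
For $s\ge3$, any $u:\Z\to\C$, and any $1$-bounded $f,g$,
\[
\|B_{u,N}(f,g)\|_{L^{2^{s-2}}(X)}\lesssim\|u\|_{U^s([N])}.
\]
In particular, $\sup_{\theta\in\R}|\EE_{n\in[N]}u(n)e(-n\theta)|
\lesssim\|u\|_{U^s([N])}$.
\end{lemma}

\begin{proof}
We may assume that $u$ is supported in $[N]$. For $s=3$, take
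$L:=2(|a|+|b|+1)N$ and identify $\Z/L$ with the integers in $(-L/2,L/2]$.
Apply \eqref{e:F} with $v:=u$, $u_1(m):=f(T^mx)$, and $u_2(m):=g(T^mx)$.
There is no wraparound, so $\|v\|_{U^3}\approx\|u\|_{U^3([N])}$ and
$F(r)=NB_{u,N}(T^rx)$ for $r\in[N]$. Thus
$\EE_{r\in[N]}|B_{u,N}(T^rx)|^2\lesssim\|u\|_{U^3([N])}^2$, and we integrate
in $x$.

To pass from $s$ to $s+1$, write
\[
|B_{u,N}(f,g)|^2=\frac1N\sum_{|h|<N}
B_{\Delta_hu,N}\big(f\cdot\overline{T^{ah}f},\ g\cdot\overline{T^{bh}g}\big).
\]
By the inductive hypothesis and H\"older's inequality,
\[
\|B_{u,N}\|_{L^{2^{s-1}}}^2\lesssim
\Big(\frac1N\sum_{|h|<N}\|\Delta_hu\|_{U^s([N])}^{2^s}\Big)^{1/2^s}
\approx\|u\|_{U^{s+1}([N])}^2.
\]
For the last assertion, take $f=g=1$ and modulate $u$.
\end{proof}

\section{Uniformity of the Model}\label{s:arith}

The following lemma contains all the arithmetic that we need.

\begin{lemma}\label{l:U5}
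Let $v(n)=\sum_{\den(\theta)\le Q}c(\theta)e(n\theta)$, where
$|c(\theta)|\le\eta\den(\theta)^{-6/7}$. Then $\|v\|_{U^5}\lesssim\eta$, and
$\|v\|_{U^5([N])}\lesssim\eta$ whenever $N\ge Q^{100}$.
\end{lemma}

\begin{proof}
Normalize $\eta=1$. Expand the $32$nd power of either norm into tuples
$\vec\theta=(\theta_\omega)_{\omega\in\{0,1\}^5}$, absorbing the signs that
come from conjugation into the $\theta_\omega$. A tuple contributes a
coefficient of size at most $\prod_\omega\den(\theta_\omega)^{-6/7}$, times
the average over $n,h_1,\dots,h_5$ of
\[
e\Big(n\sum_\omega\theta_\omega
+\sum_{i=1}^5h_i\sum_\omega\omega_i\theta_\omega\Big).
\]
Let $H\subset(\Q/\Z)^{32}$ be the group of tuples for which all six of these
frequencies vanish.

Tuples outside $H$ contribute nothing to the periodic norm. On $[N]$, such a
tuple has a nonzero frequency with denominator at most $Q^{32}$. When the
other five variables are fixed, the corresponding variable runs over an
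interval, so the average is $O(Q^{32}/N)$. There are at most $Q^{64}$ tuples,
so the total contribution from outside $H$ is $O(1)$. It remains to show that
\[
Z:=\sum_{\vec\theta\in H}\prod_\omega\den(\theta_\omega)^{-6/7}<\infty.
\]
Since $H$ is the direct sum of its primary parts, $Z=\prod_pZ_p$, where $Z_p$
is the sum over those tuples whose denominators are powers of the prime $p$.

Fix $p$ and exponents $k_\omega\ge0$ with maximum $k\ge1$, and consider the
tuples in $H$ with $\den(\theta_\omega)=p^{k_\omega}$ for all $\omega$. Let
$A_j:=\{\omega:k_\omega\ge j\}$ for $1\le j\le k$. If there is any such tuple,
then $\sum_\omega\theta_\omega=0$ forces $|A_k|\ge2$. Hence
$2\le|A_j|\le32$ for every $j$.

These tuples lie in the group
$G:=\{\vec\theta\in H:p^{k_\omega}\theta_\omega=0\text{ for all }\omega\}$.
Let $G_j$ be the subgroup killed by $p^j$, so that $G_0=0$ and $G_k=G$.
Multiplication by $p^{j-1}$ embeds $G_j/G_{j-1}$ in the space of
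$\mathbb F_p$-linear relations among the vectors $(1,\omega)$,
$\omega\in A_j$. That space has dimension $|A_j|-1-d_j$, where $d_j$ is the
dimension of the affine span of $A_j$ in $\mathbb F_p^5$. The span projects
injectively onto some $d_j$ coordinates, so $|A_j|\le2^{d_j}$. Since
$\sum_\omega k_\omega=\sum_j|A_j|$, our tuples contribute at most
\[
|G|\prod_{j=1}^kp^{-6|A_j|/7}
\le\prod_{j=1}^kp^{|A_j|/7-1-\log_2|A_j|}\le p^{-10k/7}.
\]
Here we used that $\log_2m-m/7\ge3/7$ for $2\le m\le32$, which by concavity
need only be checked at the endpoints. Therefore
\[
Z_p\le1+\sum_{k\ge1}(k+1)^{32}p^{-10k/7}=1+O(p^{-10/7}),
\]
and the product converges.
\end{proof}

\section{Periodic Weights: The Energy Argument}\label{s:energy}

In this section we prove Proposition \ref{p:key}. Fix $v$, $L$, and $R$.

\subsection{The Energy}
Fix $t_*>L$ and $0<\delta\le1$. Let $h_t:X\to\C$, $L\le t\le t_*$, be
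measurable functions that are $C^1$ in $t$, with $\partial_th_t$ bounded, and
suppose that
\begin{equation}\label{e:h}
|h_t(x)|\le\delta,\qquad\int_L^{t_*}|\partial_th_t(x)|\,dt\le2/\delta.
\end{equation}
These will be the dual functions. At scale $t\in[L,t_*]$, set
$(f_0,f_1,f_2):=(h_t,f,g)$. For $x\in X$ and $y,\xi\in\R$, define the vector
$U_k=U_k(x,y,\xi,t)\in\C^{\Z/L}$ by
\[
U_k(r):=t^{-2/3}\sum_{n\equiv r\bmod L}f_k(T^nx)\,
e^{-z^2/2}\,e^{i\beta_k\xi(y-n)},\qquad z:=\frac{\beta_k(y-n)}t.
\]
Define $V_k$ and $W_k$ in the same way, with an extra factor of $z$ and $z^2$
respectively in the sum. Write $\langle V_k,U_k\rangle=p_k+iq_k$ with
$p_k,q_k$ real.

Let $\G$ be Gaussian smoothing in $y$ at scale $Rt$,
\[
\G F(y):=\frac1{\sqrt{2\pi}}\int_\R F(y+Rt\tau)e^{-\tau^2/2}\,d\tau,
\]
and set
\begin{gather*}
\rho:=t_*^{-1/3}+\sum_k\G|U_k|^2,\qquad \mathbf p:=\sum_k\beta_k^{-1}\G p_k,
\qquad\mathbf q:=\sum_k\G q_k,\\
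\sigma:=\sum_k\G|V_k|^2-\frac{\mathbf q^2}\rho.
\end{gather*}
The constant $t_*^{-1/3}$ serves only to keep $\rho$ away from zero. Let
$\EE_\xi$ be the average over $\xi\in[0,2\pi]$, and define
\[
\bE F:=\int_X\int_0^1\EE_\xi F\,dy\,d\mu(x),\qquad E(t):=\bE\,\rho^{3/2}.
\]
We record three elementary properties.

\emph{Integration by parts.} Each of $|U_k|^2$, $|V_k|^2$, $p_k$, $q_k$ is
$2\pi$-periodic in $\xi$ and satisfies $F(x,y+1,\xi)=F(Tx,y,\xi)$. These
properties pass to $\rho,\mathbf p,\mathbf q$ and their derivatives. As $T$
preserves $\mu$, we may integrate by parts in $y$ and $\xi$ under $\bE$ with
no boundary terms. All derivatives that occur are bounded for
$L\le t\le t_*$, so we may also differentiate under $\bE$.

\emph{Size.} Since $t\ge L$, the sum of $e^{-z^2/2}$ over a residue class is
$O(t/L)$. The triangle inequality and orthogonality in $\xi$ thus give,
uniformly in $x,y,r$,
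\begin{equation}\label{e:size}
|U_k(r)|\lesssim\frac{t^{1/3}}L,\qquad
\EE_\xi|U_k(r)|^2\lesssim\frac{t^{-1/3}}L\sup|f_k|^2.
\end{equation}
Consequently
\begin{equation}\label{e:rho}
\rho\lesssim t^{2/3}/L,\qquad\EE_\xi\,\rho\lesssim t^{-1/3},\qquad
0\le E(t)\lesssim L^{-1/2}.
\end{equation}

\emph{The meaning of $\sigma$.} Fix a point $(x,y,\xi,t)$, and let $\lambda$
be the value of $\mathbf q/\rho$ there. Treating $\lambda$ as a constant and
using $|V_k-i\lambda U_k|^2=|V_k|^2-2\lambda q_k+\lambda^2|U_k|^2$, we find
that at this point
\begin{equation}\label{e:sigma}
\sum_k\G|V_k-i\lambda U_k|^2\le\sigma.
\end{equation}
In particular $\sigma\ge0$. Since
$p_k=\re\langle V_k-i\lambda U_k,U_k\rangle$ and $|\beta_k|\ge1$,
Cauchy--Schwarz also gives
\begin{equation}\label{e:p}
|\mathbf p|\le(\rho\sigma)^{1/2}.
\end{equation}

\subsection{Dissipation}

\begin{lemma}\label{l:diss}
With a constant independent of $t_*$, $\delta$, and $R$,
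\[
\int_L^{t_*}\bE[\rho^{1/2}\sigma]\,\frac{dt}t\lesssim L^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $D$ denote $t\partial_t$, with the function $h_t$ held fixed. Dropping
the index $k$, termwise differentiation gives
\begin{equation}\label{e:der}
\begin{gathered}
\partial_yU=i\beta\xi U-\frac\beta tV,\qquad
\partial_yV=i\beta\xi V+\frac\beta t(U-W),\\
\partial_\xi U=itV,\qquad\partial_\xi V=itW,\qquad DU=W-\frac23U.
\end{gathered}
\end{equation}
It follows that $\partial_\xi|U|^2=-2tq$, and that
\begin{align*}
\frac t\beta\,\partial_yp&=|U|^2-\re\langle W,U\rangle-|V|^2,\\
\frac1t\,\partial_\xi q&=\re\langle W,U\rangle-|V|^2,\\
\frac32D|U|^2&=3\re\langle W,U\rangle-2|U|^2
=-|V|^2+\frac1t\,\partial_\xi q-\frac{2t}\beta\,\partial_yp.
\end{align*}
The heat equation reads $D\G F=\G DF+R^2t^2\partial_y^2\G F$. Applying $\G$
and summing over $k$, we obtain $\partial_\xi\rho=-2t\mathbf q$ and
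\[
\frac32D\rho=-\sum_k\G|V_k|^2+\frac1t\,\partial_\xi\mathbf q
-2t\,\partial_y\mathbf p+\frac32R^2t^2\partial_y^2\rho.
\]
Multiply by $\rho^{1/2}$, apply $\bE$, and integrate the last three terms by
parts. The $\xi$-derivative contributes $\bE[\rho^{-1/2}\mathbf q^2]$, so
\[
\bE\,D\rho^{3/2}=\bE\Big[-\rho^{1/2}\sigma
+t\rho^{-1/2}\,\mathbf p\,\partial_y\rho
-\frac34R^2t^2\rho^{-1/2}(\partial_y\rho)^2\Big].
\]
By \eqref{e:p}, the middle term is at most
\[
t\sigma^{1/2}|\partial_y\rho|\le\frac12\rho^{1/2}\sigma
+\frac12t^2\rho^{-1/2}(\partial_y\rho)^2.
\]
As $R\ge1$, we conclude that
\begin{equation}\label{e:mono}
\bE\,D\rho^{3/2}\le-\frac12\bE[\rho^{1/2}\sigma].
\end{equation}

We now account for the motion of $h_t$. Let $\dot U_0$ be defined like $U_0$,
with $\partial_th_t$ in place of $h_t$. Then
\[
E'(t)=\frac1t\,\bE\,D\rho^{3/2}
+3\re\bE\big[\rho^{1/2}\,\G\langle\dot U_0,U_0\rangle\big].
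\]
For any $y,y'$ and $r$, Cauchy--Schwarz with \eqref{e:size} and \eqref{e:rho}
gives
\[
\EE_\xi\big[\rho(y)^{1/2}|U_0(y')(r)|\big]\lesssim\delta L^{-1/2}t^{-1/3}.
\]
Expanding $\dot U_0$ and using the triangle inequality, we get
\[
\EE_\xi\big[\rho(y)^{1/2}|\langle\dot U_0,U_0\rangle(y')|\big]
\lesssim\frac{\delta L^{-1/2}}t\sum_{n\in\Z}
|\partial_th_t(T^nx)|\,e^{-\beta_0^2(y'-n)^2/2t^2}.
\]
The integral of the right side over $X$ is
$O(\delta L^{-1/2}\|\partial_th_t\|_{L^1})$, uniformly in $y,y'$. Together
with \eqref{e:mono}, this yields
\[
\frac1{2t}\bE[\rho^{1/2}\sigma]\le-E'(t)
+O\big(\delta L^{-1/2}\|\partial_th_t\|_{L^1(X)}\big).
\]
Integrate over $[L,t_*]$ and apply \eqref{e:h} and \eqref{e:rho}.
\end{proof}

\subsection{The Single Scale Estimate}
For a Schwartz function $\psi$, define
\[
A_t[\psi]:=\frac1t\sum_{n\in\Z}\psi(n/t)\,v(n)\,T^{an}f\cdot T^{bn}g.
\]
Fix a smooth $\chi\ge0$, supported in $[-1,1]$, with integral $1$. Put
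\[
\Gamma(\zeta,\tau):=\exp\Big(-\frac12\sum_k\beta_k^2(\zeta+a_k\tau)^2\Big),
\qquad\gamma(\tau):=\int_\R\Gamma(\zeta,\tau)\,d\zeta.
\]
The quadratic form here is positive definite, so
$\gamma(\tau)=c'e^{-\tau^2/2c}$ with $c,c'>0$ depending only on $a,b$.

\begin{lemma}\label{l:single}
If $\phi$ is smooth and supported in $[-2R,2R]$, then for $L\le t\le t_*$,
\[
\Big|\int_Xh_t\cdot A_t[\phi'''*\gamma]\,d\mu\Big|
\lesssim R^4\|\phi\|_{C^3}\,L^{1/2}\|v\|_{U^3}\,\bE[\rho^{1/2}\sigma].
\]
\end{lemma}

\begin{proof}
Define the kernel
\[
K(\zeta,\tau):=\prod_{k=0}^2(\partial_\tau-a_k\partial_\zeta)
\big[\chi(\zeta)\phi(\tau)\big],
\]
so that $|K|\lesssim\|\phi\|_{C^3}$ and
$\int K(\zeta,\tau)\,d\zeta=\phi'''(\tau)$. For smooth
$F_k:\R\to\C^{\Z/L}$, set
\[
\Omega(F_0,F_1,F_2):=\iint K(\zeta,\tau)\,
\Theta_v\big(F_0(\zeta),F_1(\zeta+a\tau),F_2(\zeta+b\tau)\big)\,d\zeta\,d\tau.
\]
The operator $\partial_\tau-a_k\partial_\zeta$ annihilates functions of
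$\zeta+a_k\tau$. Integration by parts therefore shows that \emph{$\Omega$
vanishes whenever two of its three arguments are constant.}

On the support of $K$, all the points $\zeta+a_k\tau$ lie in
$I:=[-CR,CR]$, where $C:=1+2|a|+2|b|$. Let
$\|F\|^2:=|I|^{-1}\int_I|F|^2$. Apply Lemma \ref{l:theta}, and then
Cauchy--Schwarz to separate $F_0F_1$ from $F_2$. This gives
\[
|\Omega(F_0,F_1,F_2)|\lesssim R^2\|\phi\|_{C^3}L^{1/2}\|v\|_{U^3}
\|F_0\|\,\|F_1\|\,\|F_2\|.
\]

Now fix $(x,y,\xi)$, let $\lambda$ be as in \eqref{e:sigma}, and take
\[
F_k(\zeta):=e^{i\beta_k(\lambda-t\xi)\zeta}\,U_k(x,y+t\zeta,\xi,t).
\]
By \eqref{e:der}, $|F_k'(\zeta)|=|\beta_k|\,|V_k-i\lambda U_k|(y+t\zeta)$.
The Gaussian density of variance $R^2$ is $\gtrsim|I|^{-1}$ on $I$, so the
definition of $\rho$ and \eqref{e:sigma} give
\[
\|F_k\|^2\lesssim\rho,\qquad\|F_k'\|^2\lesssim\sigma.
\]
Split each $F_k$ into its mean over $I$ and a remainder. Both parts have norm
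$O(\rho^{1/2})$. By Poincar\'e's inequality, the remainder also has norm
$O(R\sigma^{1/2})$. When $\Omega$ is expanded, only terms with at least two
remainders survive. Hence
\begin{equation}\label{e:Omega}
|\Omega(F_0,F_1,F_2)|\lesssim
R^4\|\phi\|_{C^3}L^{1/2}\|v\|_{U^3}\,\rho^{1/2}\sigma.
\end{equation}

It remains to compute $\bE\,\Omega(F_0,F_1,F_2)$. By \eqref{e:beta}, the
phases $e^{i\beta_k(\lambda-t\xi)(\zeta+a_k\tau)}$ have product $1$. Expand
the $U_k$ as sums over $n_k\equiv r+a_kl \bmod L$, where $r,l$ are the
summation variables in $\Theta_v$. By \eqref{e:beta} again, the remaining
phases have product $e^{-i\xi\sum_k\beta_kn_k}$. So $\EE_\xi$ retains exactly
the triples $n_k=m+a_kn$. Since $a,b$ are coprime, each such triple occurs
once, namely for $(r,l)\equiv(m,n)\bmod L$. Thus
\[
\EE_\xi\,\Omega=\frac1{t^2}\sum_{m,n\in\Z}v(n)\prod_kf_k(T^{m+a_kn}x)
\iint K(\zeta,\tau)\,\Gamma\Big(\zeta+\frac{y-m}t,\tau-\frac nt\Big)
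\,d\zeta\,d\tau.
\]
Integration over $X$ removes $m$ from the product. The sum over $m$ and the
integral over $y\in[0,1]$ then replace $\Gamma$ by $t\gamma(\tau-n/t)$. As
$\gamma$ is even,
\[
\bE\,\Omega=\int_Xh_t\cdot A_t[\phi'''*\gamma]\,d\mu,
\]
and the lemma follows from \eqref{e:Omega}.
\end{proof}

\subsection{The Proof of Proposition \ref{p:key}}
We first smooth the cutoff. Let
\[
\varphi:=\Big(R\int\gamma\Big)^{-1}\mathbf 1_{[0,R]}*\chi,\qquad
\psi:=\varphi*\gamma,\qquad A(t):=A_t[\psi].
\]
Then $\varphi$ is supported in $[-2R,2R]$ and
$\|\varphi\|_{C^6}\lesssim R^{-1}$. Moreover,
\[
|\psi(\tau)-R^{-1}\mathbf 1_{(0,R]}(\tau)|\lesssim
R^{-1}\big((1+|\tau|)^{-2}+(1+|\tau-R|)^{-2}\big).
\]
The sum of $|v|$ over any interval of length $t\ge L$ is $O(t\,\EE|v|)$.
Hence
\begin{equation}\label{e:smooth}
|B_{v,N}-A(N/R)|\lesssim R^{-1}\EE|v|\qquad(N\ge RL).
\end{equation}

Next we differentiate in the scale. We have
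$t\partial_tA_t[\psi]=-A_t[(\tau\psi)']$, and iterating this identity gives
$t^3A'''(t)=-A_t[(\tau^3\psi)''']$. Since $\tau\gamma=-c\gamma'$, we have
$\tau(\varphi*\gamma)=(\tau\varphi-c\varphi')*\gamma$. Using this three times,
\begin{equation}\label{e:third}
t^3A'''(t)=-A_t[\phi'''*\gamma],\qquad\phi:=(\tau-c\partial_\tau)^3\varphi.
\end{equation}
The function $\phi$ is supported in $[-2R,2R]$, and
$\|\phi\|_{C^3}\lesssim R^2$.

For $m\le3$ and $t\ge L$ we have $A^{(m)}(t)=O_{v,R}(t^{-m})$, uniformly in
$x$. So $A'(u)=\int_u^\infty(t-u)A'''(t)\,dt$. Integrating in $u$, we obtain,
for $L\le t'\le t''$,
\begin{equation}\label{e:taylor}
A(t'')-A(t')=\frac12\int_L^\infty
\Big[\Big(1-\frac{t'}t\Big)_+^2-\Big(1-\frac{t''}t\Big)_+^2\Big]\,
t^3A'''(t)\,\frac{dt}t.
\end{equation}
The bracket is $O(t''/t)$, so the integral converges absolutely.

Finally we linearize. By monotone convergence we may restrict the supremum in
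the proposition to a finite range of $N$. Choose measurable
$N_0(x)\le\dots\le N_J(x)$ attaining it, and put $t_j(x):=N_j(x)/R\ge L$. By
\eqref{e:smooth}, it suffices to prove that
\begin{equation}\label{e:goal}
\int_X\sum_{j=1}^J\varepsilon_j\big(A(t_j)-A(t_{j-1})\big)\,d\mu
=O\big(R^6J^{1/2}\|v\|_{U^3}\big)
\end{equation}
for measurable $\varepsilon_j(x)$ of modulus $1$. Set
\[
h_t(x):=J^{-1/2}\sum_{j=1}^J\varepsilon_j(x)
\Big[\Big(1-\frac{t_{j-1}(x)}t\Big)_+^2-\Big(1-\frac{t_j(x)}t\Big)_+^2\Big].
\]
This is $C^1$ in $t$, with bounded derivative. The brackets are nonnegative
and their sum telescopes to at most $1$. Each bracket has total variation at
most $2$. So \eqref{e:h} holds with $\delta=J^{-1/2}$, for every $t_*$. By
\eqref{e:third} and \eqref{e:taylor}, the left side of \eqref{e:goal} equals
\[
-\frac{J^{1/2}}2\lim_{t_*\to\infty}\int_L^{t_*}\int_X
h_t\cdot A_t[\phi'''*\gamma]\,d\mu\,\frac{dt}t.
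\]
By Lemmas \ref{l:single} and \ref{l:diss}, this is
$O(J^{1/2}\cdot R^6L^{1/2}\|v\|_{U^3}\cdot L^{-1/2})$, as required. \qed

\begin{cor}\label{c:per}
If $v$ is periodic, then $B_{v,N}$ converges almost surely.
\end{cor}

\begin{proof}
Let $\mathcal O:=\limsup_{N,N'\to\infty}|B_{v,N}-B_{v,N'}|$. For even $J$, the
supremum in Proposition \ref{p:key} is at least $J\mathcal O/2$. Hence
\[
\|\mathcal O\|_{L^1}\lesssim R^6J^{-1/2}\|v\|_{U^3}+R^{-1}\EE|v|.
\]
Let $J\to\infty$, and then $R\to\infty$.
\end{proof}

\section{Conclusion: The Proof of Theorem \ref{t:main}}\label{s:conclusion}

Let $w$ be admissible, and write $\mathcal E_N:=w-w_{\le M(N)}$.

\subsection{Two Reductions}\label{ss:red}
First, \emph{we may assume that $M(N)\to\infty$.} Lemma \ref{l:gvn} gives
\[
\sup_\theta\Big|\sum_{n\le N}\mathcal E_N(n)e(-n\theta)\Big|=o(N).
\]
By Fourier inversion $\mathcal E_N(N)=o(N)$, and as
$|w_{\le M(N)}|\le N^{o(1)}$, also $w(N)=o(N)$. Fix $\theta\in\Q/\Z$. Summing
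geometric series, and using $M(N)\le N^{o(1)}$, we find that
\[
\EE_{n\in[N]}w(n)e(-n\theta)
=S(\theta)\mathbf 1_{\den(\theta)\le M(N)}+o(1).
\]
The left side changes by $o(1)$ when $N$ increases by $1$. So if
$S(\theta)\ne0$, then the condition $\den(\theta)\le M(N)$ either holds for
all large $N$ or fails for all large $N$.

Suppose that $M(N)\not\to\infty$, so that $\lfloor M(N)\rfloor$ takes some
value $M_*$ infinitely often. Every denominator $\le M_*$ occurring in the
support of $S$ is then eventually $\le M(N)$. The least denominator $>M_*$
occurring in the support, if there is one, is eventually $>M(N)$. Thus
$w_{\le M(N)}=w_{\le M_*}$ for large $N$. We may therefore set $S(\theta)=0$
for $\den(\theta)>M_*$ and replace $M(N)$ by $\log N$.

Second, \emph{we pass to a sparse set of times.} Let
$\Sigma(N):=\sum_{n\le N}(1+|w(n)|)$, so that $\Sigma(N)\approx N$ by upper
normalization. Fix $0<\epsilon<1$. For $j\ge0$, let $N_j$ be the least
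positive integer with $\Sigma(N_j)\ge(1+\epsilon)^j$, and put
$\mathcal N:=\{N_j:j\ge0\}$. Then
\begin{equation}\label{e:lac}
N_j\approx(1+\epsilon)^j.
\end{equation}
If $(1+\epsilon)^j\le\Sigma(N)<(1+\epsilon)^{j+1}$, then $N_j\le N$ and
$\Sigma(N)-\Sigma(N_j)\lesssim\epsilon N$. Consequently
\[
|B_{w,N}-B_{w,N_j}|\le\frac1N\sum_{N_j<n\le N}|w(n)|
+\frac{N-N_j}N|B_{w,N_j}|\lesssim\epsilon.
\]
Letting $\epsilon$ tend to zero along a sequence, we see that it suffices to
prove almost sure convergence along $\mathcal N$ for each fixed $\epsilon$.

\subsection{A Maximal Inequality for Blocks}
For $k\ge1$, define
\[
Q_k:=k^{300},\qquad v_k:=w_{\le Q_k}-w_{\le Q_{k-1}},\qquad L_k:=Q_k!,
\]
where $Q_0:=0$. Then $v_k$ has period $L_k$, and its frequencies have
denominators $\approx Q_k$. We use admissibility in the form
$|S(\theta)|\lesssim\den(\theta)^{-1+1/1000}$. Since $1/7-1/1000>2/15$, the
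coefficients of $v_k$ are $O(Q_k^{-2/15}\den(\theta)^{-6/7})$. Lemma
\ref{l:U5} gives
\begin{equation}\label{e:vk}
\|v_k\|_{U^3}\le\|v_k\|_{U^5}\lesssim k^{-40},\qquad
\|v_k\|_{U^5([N])}\lesssim k^{-40}\quad(N\ge Q_k^{100}).
\end{equation}
The block contains $O(k^{299})$ denominators, so
\begin{equation}\label{e:L2}
\EE|v_k|^2=\sum_{Q_{k-1}<\den(\theta)\le Q_k}|S(\theta)|^2
\lesssim k^{299}Q_k^{-1+2/1000}=k^{-2/5}.
\end{equation}

\begin{lemma}\label{l:max}
Let $\mathcal M_k:=\sup\{|B_{v_k,N}|:N\in\mathcal N,\ N\ge Q_k^{100}\}$. Then
$\|\mathcal M_k\|_{L^1(X)}\lesssim_\epsilon k^{-2}$.
\end{lemma}

\begin{proof}
Put $Y:=\max(k^2L_k,Q_k^{100})$ and
$\mathcal N':=(\mathcal N\cap[Q_k^{100},Y])\cup\{Y\}$. By \eqref{e:lac},
$|\mathcal N'|\lesssim_\epsilon1+\log Y\lesssim k^{304}$. Lemma \ref{l:gvn}
with $s=5$ and \eqref{e:vk} give
\[
\Big\|\max_{N\in\mathcal N'}|B_{v_k,N}|\Big\|_{L^8}
\le\Big(\sum_{N\in\mathcal N'}\|B_{v_k,N}\|_{L^8}^8\Big)^{1/8}
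\lesssim_\epsilon k^{38}\cdot k^{-40}.
\]
For the larger times, apply Proposition \ref{p:key} with $J=1$ and $R=k^2$.
By \eqref{e:vk} and \eqref{e:L2},
\[
\Big\|\sup_{N\ge Y}|B_{v_k,N}-B_{v_k,Y}|\Big\|_{L^1}
\lesssim k^{12}\cdot k^{-40}+k^{-2}.
\]
Adding the two estimates proves the lemma.
\end{proof}

\subsection{Summing the Blocks}
For large $N\in\mathcal N$, write $M=M(N)$ and define $\kappa=\kappa(N)$ by
$Q_\kappa\le M<Q_{\kappa+1}$. Then $\kappa\to\infty$, and $N\ge M^{100}$ once
$N$ is large. Decompose
\[
B_{w,N}=B_{\mathcal E_N,N}+B_{u_N,N}+\sum_{k\le\kappa}B_{v_k,N},
\qquad u_N:=w_{\le M}-w_{\le Q_\kappa}.
\]

The first term tends to zero almost surely along $\mathcal N$. Indeed, Lemma
\ref{l:gvn}, admissibility, and \eqref{e:lac} give, summing over large
$N\in\mathcal N$,
\[
\sum_N\int_X|B_{\mathcal E_N,N}|^{2^{s-2}}\,d\mu
\lesssim\sum_N(\log N)^{-\nu/4}<\infty.
\]

The second term tends to zero uniformly. The function $u_N$ has at most $M^2$
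frequencies, which are $M^{-2}$-separated and lie in the $(\kappa+1)$st
block. Expanding the square, summing geometric series, and using
\eqref{e:L2},
\[
|B_{u_N,N}|^2\le\EE_{n\in[N]}|u_N(n)|^2
\lesssim\Big(1+\frac{M^4}N\Big)\kappa^{-2/5}\to0.
\]

In the third term, $N\ge Q_k^{100}$ for every $k\le\kappa$, so the $k$th
summand is bounded by $\mathcal M_k$. By Lemma \ref{l:max},
$\sum_k\mathcal M_k<\infty$ almost surely. By Corollary \ref{c:per}, each
$B_{v_k,N}$ converges almost surely. Dominated convergence for series now
gives
\[
\lim_{N\in\mathcal N}B_{w,N}=\sum_{k\ge1}\lim_{N\to\infty}B_{v_k,N}
\qquad\mu\text{-almost surely}.
\]
By \S\ref{ss:red}, this proves Theorem \ref{t:main}. \qed

\end{document}
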